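\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Sum-Rate of Scheduled Compute-and-Forward: Exact Scaling for Any Number of Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Compute and Forward (CF), relays decode integer combinations of the transmitted messages, and a destination solves the resulting linear system. For a fading network with $L$ users and one relay, Shmuel, Cohen and Gurewitz placed the best sum-rate under user scheduling between $(\frac14-o(1))\ln\ln L$ and $(\frac12+o(1))\ln\ln L$. They argued heuristically that $M$ relays give an $M$-fold gain when $M$ is fixed.

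We determine the optimal sum-rate, including its leading constant, for every number of relays $M$ and every power $P$ with $P\ln(LM)\to\infty$. As $L\to\infty$, it is asymptotic to
\[
\min\Big\{\tfrac12\min\{L,M\}\ln\big(P\ln(LM)\big),\ \ \ln(LM)+\tfrac12\ln(1+P)\Big\}.
\]
The converse is non-asymptotic and covers all choices of integer coefficients. For fixed $M$ and $P$, we further show that the optimum is $\frac M2\ln(2P\ln L)+o(1)$. It is attained by a distributed threshold rule which, with probability tending to one, completes the decoding in exactly $\lceil L/M\rceil$ slots, the fewest possible.
\end{abstract}

\begin{IEEEkeywords}
Compute and Forward, relay networks, user scheduling, multi-user diversity, Diophantine approximation.
\end{IEEEkeywords}

\section{Introduction}

Compute and Forward (CF) \cite{NG} uses lattice codes to let a relay decode an integer combination of codewords that arrive together. The rate of the combination depends on how well its coefficients approximate a scaled copy of the real channel vector. Every active user adds a coordinate to this approximation problem, so the choice of the active users matters a great deal in a large network.

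Shmuel, Cohen and Gurewitz \cite{SCG18,SCG} studied this choice for $L$ users, $M$ relays and Gaussian fading. They showed that the sum-rate vanishes if $M$ is fixed and all users transmit. For one relay, they gave a scheduler with expected sum-rate at least $(\frac14-\epsilon)\ln\ln L$, and an upper bound of $(\frac12+o(1))\ln\ln L$. For a fixed number of relays, they supported a pre-log gain of $M$ by heuristics and simulations. The constant for one relay, the gain from several relays, and the number of relays at which this gain ends were left undetermined.

Related scaling laws are known for receivers that treat interference as noise. Shin, Park and Jung \cite{SPJ} select users that are strong at one base station and weak at the others, and obtain a $\log(\mathrm{SNR}\log L)$ rate in each of a fixed number of cells. Throughputs of logarithmic order were found by Ebrahimi, Maddah-Ali and Khandani \cite{EMK} for link activation, and by Cui, Haimovich, Somekh and Poor \cite{CHSP} for opportunistic relaying. Our schedulers use the selection rules of these works. Their converses do not apply to CF, where a relay may choose among all integer vectors. That choice has been analyzed by Diophantine approximation for a fixed number of users \cite{NW,OEN,NO}, but here the number of scheduled users is unrestricted.

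In this work, we find the optimal sum-rate of scheduled CF for any number of relays and any power that does not vanish too quickly. The answer is the smaller of two terms. The first is the number of equations per slot times the rate of the strongest link, and reflects noise. The second is $\ln(LM\sqrt{1+P})$, and reflects interference. Three ingredients lead to this result: a tail bound on the computation rate that is uniform in the dimension, a distributed rule whose decoding matrix has full rank at the first possible slot, and a joint selection of users, relays and large integer coefficients at high power.

\subsection{Paper Outline}
Section \ref{sec:model} sets up the model, and Section \ref{sec:main} states the results. The upper bounds are proved in Section \ref{sec:converse}. Section \ref{sec:distributed} analyzes the distributed scheduler, and Section \ref{sec:general} proves achievability for any number of relays. Two technical lemmas are proved in the appendices.

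\section{System Model and Problem Statement}\label{sec:model}

\subsection{Notational Conventions}
Vectors and matrices are set in boldface, $\|\cdot\|$ is the Euclidean norm, and $\be_i$ is the $i$th unit vector. Rates are in nats, $[k]=\{1,\dots,k\}$, and $g$ denotes a standard normal variable. Throughout,
\begin{equation}\label{eq:params}
K=\min\{L,M\},\qquad \Lambda=\ln(LM),\qquad \rho=\tfrac12\ln(P\Lambda),\qquad \phi=\tfrac12\ln(1+P).
\end{equation}
Numbered statements of \cite{SCG} refer to its arXiv version.

\subsection{System Model}
We use the model of \cite{SCG}. Each of $L$ users has one message over $\F_p$, and all messages have the same rate $R$. In each slot, the users of a scheduled set $\cS$ send their codewords at power $P$, and relay $m\in[M]$ receives
\[
\mathbf y_m=\sum_{l\in\cS}h_{ml}\mathbf x_l+\mathbf z_m .
\]
The noise is white Gaussian with unit variance. The entries of $\bH=(h_{ml})$ are i.i.d.\ $\mathcal N(0,1)$, and are drawn afresh in each slot. We write $\bh_m(\cS)=(h_{ml})_{l\in\cS}$.

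\subsection{Compute and Forward}
\begin{theorem}[{\cite[Theorems 1 and 2]{NG}}]
A relay with channel vector $\bh\in\R^k$ can decode the combination with coefficients $\ba\in\Z^k\setminus\{\mathbf 0\}$ at any rate below
\begin{align}
\cR(\bh,\ba)&=\max_{\alpha\in\R}\frac12\ln^+\frac{P}{\alpha^2+P\|\alpha\bh-\ba\|^2}\label{eq:alpha}\\
&=\frac12\ln^+\left(\|\ba\|^2-\frac{P(\bh^T\ba)^2}{1+P\|\bh\|^2}\right)^{-1}.\label{eq:mmse}
\end{align}
\end{theorem}
For a unit vector, this becomes
\begin{equation}\label{eq:unit}
\cR(\bh,\be_i)=\frac12\ln\left(1+\frac{Ph_i^2}{1+P\sum_{j\ne i}h_j^2}\right).
\end{equation}

\subsection{Problem Statement}
A \emph{policy} chooses $R$ and, in each slot, a set $\cS$ and one integer vector $\ba_m$ supported on $\cS$ for each relay. Either $\ba_m=\mathbf 0$, and the relay is idle, or $R<\cR(\bh_m(\cS),\ba_m)$. The completion time $N$ is the first slot at which the vectors collected so far have rank $L$. Clearly $N\ge\lceil L/M\rceil$.

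\begin{definition}
The sum-rate of a policy is $C_{SR}=RL/N$, and is zero if $N=\infty$. The optimal sum-rate $C^*=C^*(L,M,P)$ is the supremum of $\E[C_{SR}]$ over all policies.
\end{definition}

The supremum includes policies that see all future channels before making any choice, including that of $R$. The policies we construct are causal and fix $R$ in advance.

Ranks are taken over $\mathbb Q$. The rank over $\F_p$ is never larger, so the upper bounds apply to it. For given $L,M,P$, our policies use bounded coefficients, so the two ranks agree once $p$ is large, as it may be in \cite[Section VI]{NG}.

\section{Main Results}\label{sec:main}

We first state the limits that every policy obeys, and then show that scheduling attains them.

\subsection{Limitations of CF}

\begin{theorem}\label{thm:upper}
There is an absolute constant $c$ such that, for all $L,M\ge1$ and $P>0$,
\begin{equation}\label{eq:upper}
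C^*\le\min\left\{\frac K2\ln\big(1+2P(\Lambda+5)\big),\ \ \Lambda+\phi+c\right\}.
\end{equation}
\end{theorem}

The first term extends \cite[Theorem 7]{SCG} to several relays. The second term grows only logarithmically in $M$, however the users and coefficients are chosen. Its proof also quantifies the need for scheduling.

\begin{corollary}\label{cor:nosched}
If all users transmit in every slot, then $\E[C_{SR}]\le\frac ML\big(\frac32\ln L+\phi+c\big)$.
\end{corollary}

For fixed $P$, the unscheduled sum-rate therefore vanishes whenever $M=o(L/\ln L)$. This was shown for fixed $M$ in \cite[Corollary 2]{SCG}.

\subsection{Scheduling in CF}

Our main result is that \eqref{eq:upper} is asymptotically tight.

\begin{theorem}\label{thm:main}
Let $L\to\infty$, and let $M=M(L)\ge1$ and $P=P(L)>0$ be arbitrary subject to $P\ln(LM)\to\infty$. Then
\begin{equation}\label{eq:main}
C^*=(1+o(1))\,F,\qquad\text{where}\quad F=\min\{K\rho,\ \Lambda+\phi\}.
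\end{equation}
\end{theorem}

The schedulers in the proof take $O(LM)$ operations per slot when $\phi=o(\Lambda)$. They take time polynomial in $LM$ when $\phi/\Lambda$ has a positive limit, with a degree that depends on the limit.

\begin{corollary}\label{cor:fixedP}
For fixed $P>0$ and any $1\le M\le L$,
\[
C^*=(1+o(1))\min\left\{\frac M2\ln\ln L,\ \ \ln(LM)\right\}.
\]
\end{corollary}

Thus the constant for one relay is $\frac12$. The full $M$-fold gain holds up to $M\sim2\ln L/\ln\ln L$, and no further. Below this threshold we can also identify the additive constant and remove all waiting.

\begin{theorem}\label{thm:dist}
Let $P\ge P_0$ for a fixed $P_0>0$, and suppose that $T=M\ln\big((1+P)\ln L\big)$ is $o(\ln L)$. Then Algorithm \ref{alg} operates at rate
\[
R=\tfrac12\ln(2P\ln L)-O(T/\ln L),
\]
and completes in exactly $N=\lceil L/M\rceil$ slots with probability $1-O(\ln^{-2}L)$. Both its expected sum-rate and $C^*$ equal
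\begin{equation}\label{eq:second}
\frac M2\ln(2P\ln L)+O\left(\frac{MT}{\ln L}\right).
\end{equation}
\end{theorem}

For fixed $M$ and $P$, the error in \eqref{eq:second} is $O(\ln\ln L/\ln L)$, so the gap between the upper and lower bounds tends to zero. In Algorithm \ref{alg}, each user looks only at its own channels and receives no information about past decoding. With probability tending to one, no relay is ever idle.

\section{CF With a Large Number of Users}\label{sec:converse}

\subsection{The Computation Rate of a Random Channel}

We bound the computation rate by a union bound over integer vectors, as is done in fixed dimension in \cite{NW,OEN}. A constant that is exponential in the dimension would be too large for our purpose. The following lemma, proved in Appendix \ref{app:lattice}, avoids this loss.

\begin{lemma}\label{lem:lattice}
There is an absolute constant $c_0\ge1$ such that, for all $k\ge2$ and $r>0$,
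\[
\sum_{\ba\in\Z^k,\ 0<\|\ba\|\le r}\|\ba\|^{-(k-1)}\le c_0kr .
\]
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $\bh$ be a standard normal vector in $\R^k$. For all $k\ge1$ and $P,R>0$,
\[
\Pr\Big(\max_{\ba\ne\mathbf 0}\cR(\bh,\ba)\ge R\Big)\le c_0k\sqrt{1+Pk}\;e^{-kR}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\theta$ be the angle between $\ba$ and $\bh$. The bracket in \eqref{eq:mmse} is at least $\|\ba\|^2\sin^2\theta$, and at least $\|\ba\|^2/(1+P\|\bh\|^2)$. Hence $\cR(\bh,\ba)\ge R$ implies
\begin{equation}\label{eq:necessary}
\sin\theta\le\frac{e^{-R}}{\|\ba\|}\qquad\text{and}\qquad\|\ba\|\le r:=e^{-R}\sqrt{1+P\|\bh\|^2}.
\end{equation}
By Jensen's inequality, $\E[r]\le e^{-R}\sqrt{1+Pk}$. For $k=1$, we need $r\ge1$, and Markov's inequality gives the claim.

Let $k\ge2$. For fixed $\ba$, the variable $\sin^2\theta$ is independent of $\|\bh\|$ and is $\mathrm{Beta}(b,\frac12)$ with $b=(k-1)/2$ (see \cite[Lemma 1]{SCG}). Its density is $bt^{b-1}$ times an increasing function of $t$, so it stochastically dominates the law with distribution function $t^b$. That is,
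\begin{equation}\label{eq:cap}
\Pr(\sin\theta\le s)\le s^{k-1}.
\end{equation}
Given $\|\bh\|$, a union bound and Lemma \ref{lem:lattice} show that \eqref{eq:necessary} has a solution with probability at most $c_0kr\,e^{-(k-1)R}$. Now average over $\|\bh\|$.
\end{IEEEproof}

\subsection{Proofs of the Upper Bounds}

The completion time depends on the channels, so we need a bound that holds for all $N$ at once.

\begin{lemma}\label{lem:avg}
Let $Y_1,Y_2,\dots$ be i.i.d.\ and nonnegative, with $\Pr(Y_n>t)\le e^{-t}$ for $t\ge0$. Then $Y^*=\sup_{N\ge1}\frac1N\sum_{n\le N}Y_n$ satisfies $\E[Y^*]\le5$.
\end{lemma}
\begin{IEEEproof}
We have $\E[e^{Y_n/2}]\le2$. For $t\ge2\ln4$, Chernoff's bound gives $\Pr(Y^*>t)\le\sum_{N\ge1}(2e^{-t/2})^N\le4e^{-t/2}$. Hence $\E[Y^*]\le2\ln4+2<5$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:upper}]
Let $r_n$ be the rank of the vectors decoded in slot $n$. Then $r_n\le\min\{|\cS(n)|,M\}\le K$, and $\sum_{n\le N}r_n\ge L$. Therefore
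\begin{equation}\label{eq:perslot}
C_{SR}\le\frac1N\sum_{n\le N}r_nR .
\end{equation}

\emph{The first term.} If $a_i\ne0$, the denominator in \eqref{eq:alpha} is at least $\alpha^2+P(\alpha h_i-a_i)^2\ge P/(1+Ph_i^2)$. This gives the bound $\cR(\bh,\ba)\le\frac12\ln(1+P\max_ih_i^2)$ of \cite{NO}. Put
\[
Y_n=\Big(\tfrac12\max_{m,l}h_{ml}(n)^2-\Lambda\Big)^+ .
\]
Since $\Pr(|g|>x)\le e^{-x^2/2}$, Lemma \ref{lem:avg} applies to $Y_n$. By \eqref{eq:perslot} and concavity, $C_{SR}\le\frac K2\ln(1+2P(\Lambda+Y^*))$. Jensen's inequality gives the first term of \eqref{eq:upper}.

\emph{The second term.} Let $X_n$ be the largest value of $jR'$ such that, in slot $n$, some $j$ relays each have a nonzero vector of computation rate at least $R'$ for a common scheduled set of size $k\ge j$. Then $r_nR\le X_n$, and the $X_n$ are i.i.d.

Set $B=\Lambda+\phi+\ln(4e^2c_0)$. The relays have independent channels, so Lemma \ref{lem:tail} with rate $(B+t)/j$ gives, for $t\ge0$,
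\[
\Pr(X_n>B+t)\le\sum_{k=1}^{L}\sum_{j=1}^{k}\binom Lk\binom Mj\big(c_0k\sqrt{1+Pk}\big)^je^{-k(B+t)} .
\]
For $j\le k$ we have
\[
\binom Lk\le\Big(\frac{eL}k\Big)^k,\qquad \binom Mjk^j\le M^j\frac{k^j}{j!}\le(eM)^k,\qquad \big(c_0\sqrt{1+Pk}\big)^j\le(c_0ke^\phi)^k .
\]
The powers of $k$ cancel, and each summand is at most $(e^2c_0LMe^{\phi-B-t})^k=(e^{-t}/4)^k$. Thus
\[
\Pr(X_n>B+t)\le\sum_{k\ge1}k4^{-k}e^{-t}\le e^{-t}.
\]
Applying Lemma \ref{lem:avg} to $(X_n-B)^+$ in \eqref{eq:perslot} gives $\E[C_{SR}]\le B+5$. We take $c=\ln(4e^2c_0)+5$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:nosched}]
Let $\cR_m(n)$ be the best computation rate of relay $m$ in slot $n$ when $\cS=[L]$. Then $r_nR\le\sum_m\cR_m(n)$. By Lemma \ref{lem:tail}, the variables $\big(L\cR_m(n)-\ln(c_0L^{3/2}e^\phi)\big)^+$ satisfy the hypothesis of Lemma \ref{lem:avg} for each $m$. Substitute this in \eqref{eq:perslot}.
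\end{IEEEproof}

\section{Distributed Scheduling in CF}\label{sec:distributed}

Throughout this section, the assumptions of Theorem \ref{thm:dist} hold and $L$ is large.

\subsection{Scheduling Algorithm}

As in \cite{SCG}, a relay decodes a signed sum of users whose gains lie in a narrow window. As in \cite{SPJ}, these users must be weak at all other relays. Set
\[
d=\ln^4L,\qquad\omega=\frac dL,\qquad\delta=\frac1{\sqrt{1+P}\,\ln^3L},
\]
and define the threshold $u$ by
\begin{equation}\label{eq:threshold}
\Pr(u\le|g|\le u+\delta)\,\Pr(|g|\le\delta)^{M-1}=\omega .
\end{equation}
The left side decreases continuously to zero in $u$, and is $e^{-O(T)}>\omega$ at $u=1$. So \eqref{eq:threshold} has a solution $u>1$. The left side is also at most $e^{-u^2/2}$, whence $u^2\le2\ln L$ and $u\delta\le1$. Its logarithm is therefore $-u^2/2+M\ln\delta+O(M)$, which gives
\begin{equation}\label{eq:u}
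u^2=2\ln L-O(T).
\end{equation}

\begin{algorithm}
\caption{Distributed scheduling for CF with $M$ relays}\label{alg}
\begin{algorithmic}[1]
\State Set $R=\frac12\ln(Pu^2)-1/\ln L$.
\For{each slot, until the destination has rank $L$}
\State User $l$ is \emph{assigned} to relay $m$ if $u\le|h_{ml}|\le u+\delta$ and $|h_{m'l}|\le\delta$ for all $m'\ne m$.
\State A user transmits if and only if it is assigned to some relay.
\State Relay $m$ sets $a_{ml}=\operatorname{sign}(h_{ml})$ if $l$ is assigned to it, and $a_{ml}=0$ otherwise.
\State Relay $m$ decodes and forwards this combination if $\ba_m\ne\mathbf 0$ and $R<\cR(\bh_m(\cS),\ba_m)$.
\EndFor
\end{algorithmic}
\end{algorithm}

A user is assigned to each relay with probability $\omega$, and never to two relays. A relay finds its coefficients by rounding $h_{ml}/u$ for the active users.

\begin{remark}
The heuristic of \cite[Section VI]{SCG} asks instead for about $\ln L$ users that are strong at all relays. Lemma 7 there multiplies the probabilities that each relay separately has such users. With the thresholds of that paper, a user is good for one relay with probability $(2+o(1))/\sqrt L$. For fixed $M\ge2$, the expected number that are good for all relays is thus only $O(L^{1-M/2})$. We do not use that lemma.
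\end{remark}

\subsection{Successful Decoding}

List the vectors $\ba_m$ of line 5 slot by slot, and let $\bA$ be the $L\times L$ matrix formed by the first $L$ of them. They all come from the first $\lceil L/M\rceil$ slots.

\begin{lemma}\label{lem:rank}
$\Pr(\det\bA=0)=O(d^{-1/2})$.
\end{lemma}

The rows of one slot have disjoint supports, so they are dependent, but the columns of $\bA$ are i.i.d. The proof, given in Appendix \ref{app:rank}, adapts an argument of Ferber, Kwan and Sauermann \cite{FKS} to this structure.

\begin{IEEEproof}[Proof of Theorem \ref{thm:dist}]
The stated value of $R$ follows from \eqref{eq:u}. The number of active users in a slot is binomial with mean $Md$, and exceeds $2Md$ with probability at most $e^{-d/3}$. A given vector $\ba_m$ is zero with probability at most $e^{-d}$. Hence, with probability $1-O(1/L)$, neither event occurs in the first $\lceil L/M\rceil$ slots.

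In such a slot, take $\alpha=1/u$ in \eqref{eq:alpha}. Every active user satisfies $|\alpha h_{ml}-a_{ml}|\le\delta/u$ at every relay. Since $M<\ln L$,
\[
\cR(\bh_m(\cS),\ba_m)\ge\frac12\ln\frac{Pu^2}{1+2PMd\delta^2}\ge\frac12\ln(Pu^2)-\frac M{\ln^2L}>R .
\]
So all relays decode in all these slots. By Lemma \ref{lem:rank}, $N=\lceil L/M\rceil$ with probability $1-O(\ln^{-2}L)$. As $R=O(T)$, we obtain
\[
\E[C_{SR}]\ge\big(1-O(\ln^{-2}L)\big)\frac{RL}{\lceil L/M\rceil}\ge\frac M2\ln(2P\ln L)-O\left(\frac{MT}{\ln L}\right).
\]
The first term of \eqref{eq:upper} is $\frac M2\ln(2P\ln L)+O\big(M\ln(2M)/\ln L\big)$, which proves \eqref{eq:second}.
\end{IEEEproof}

\section{Any Number of Relays}\label{sec:general}

We now prove Theorem \ref{thm:main}. Since $\rho\to\infty$, Theorem \ref{thm:upper} gives $C^*\le(1+o(1))F$. For the lower bound, we may pass to a subsequence along which
\[
\phi/\Lambda\to\gamma\in[0,\infty],\qquad(\ln M)/\Lambda\to\beta\in[0,1],
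\]
and along which either $M=1$ throughout or $M\ge2$ throughout. It suffices to show that
\begin{equation}\label{eq:goal}
C^*\ge(1-3\epsilon-o(1))F
\end{equation}
for every sufficiently small fixed $\epsilon>0$. Note that $\rho=o(\Lambda)$ if $\gamma=0$, that $\rho\sim\phi$ if $\gamma>0$, and that $\Lambda=O(\ln L)$ if $\beta<1$. We will often use the estimate $\Pr(|g|\ge u)=e^{-u^2/2-o(\Lambda)}$, valid for $u^2=O(\Lambda)$.

\subsection{From Single Slots to Complete Decoding}

Call $k$ users a \emph{batch} in a given slot if, when exactly these users transmit, some $k$ relays can decode $k$ linearly independent combinations at rate $R$. Scheduling a batch delivers all $k$ of its messages.

\begin{lemma}\label{lem:batch}
We have $C^*\ge(1-o(1))kR$ under either of the following conditions.
\begin{enumerate}
\item[(a)] A given set of $k$ users is a batch with probability $1-o(1)$, and $k\lceil L/k\rceil\sim L$.
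\item[(b)] A given set of $\lceil L/\ln^3L\rceil$ users contains a batch of size $k$ with probability $1-o(1)$, and moreover $\beta<1$, $k=O(\ln^2L)$ and $R\le(1-\epsilon)\rho$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By Jensen's inequality, $\E[C_{SR}]\ge RL/\E[N]$. So we need a policy with $\E[N]\le(1+o(1))L/k$.

Under (a), cover the users by $\lceil L/k\rceil$ sets of size $k$, and wait for each set in turn to be a batch. Each wait has mean $1+o(1)$.

Under (b), schedule batches of undelivered users for as long as $\lceil L/\ln^3L\rceil$ such users remain. Each slot is independent of the past, so this takes at most $(1+o(1))L/k$ slots on average. Then deliver the remaining users one at a time through relay 1. By \eqref{eq:unit}, user $l$ can be delivered whenever $h_{1l}^2>e^{2R}/P$. Now
\[
e^{2R}/P\le\Lambda(P\Lambda)^{-\epsilon}=o(\ln L),
\]
so this happens with probability $\tau=L^{-o(1)}$. With $j$ users left, a slot succeeds with probability at least $1-(1-\tau)^j\ge j\tau/(1+j\tau)$. The expected length of the second phase is therefore at most
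\[
\sum_{j\le L/\ln^3L}\Big(1+\frac1{j\tau}\Big)\le\frac L{\ln^3L}+\frac{1+\ln L}\tau=o(L/k).
\]
This completes the proof.
\end{IEEEproof}

\subsection{Moderate Power}

Suppose that $\gamma=0$. Then $F\sim F_0:=\min\{K\rho,\Lambda\}$, and unit vectors suffice.

\emph{Case 1: $\beta\in\{0,1\}$.} Let $k_0=\min\{K,\lceil\Lambda/\rho\rceil\}$. Take $k=k_0$, unless $k_0>\sqrt L$, which can happen only if $\beta=1$. In that event take $k=\lceil L/N_0\rceil$, where $N_0=\lfloor L/k_0\rfloor$. Either way,
\[
k_0\le k\le\min\{K,2k_0\},\qquad k=o(\Lambda),\qquad k\lceil L/k\rceil\le L+\sqrt L .
\]
Set $R=(1-\epsilon)F_0/k$, so that $R\le(1-\epsilon)\rho$. Set also $u^2=\epsilon\Lambda$ and $\delta=e^{-R}$.

Say that a vector in $\R^k$ has \emph{type $i$} if its $i$th entry is at least $u$ in absolute value and all other entries are at most $\delta$ in absolute value. The types are mutually exclusive. If a relay sees a channel vector $\bh$ of type $i$, then \eqref{eq:unit} gives
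\[
e^{-2\cR(\bh,\be_i)}\le\frac1{Pu^2}+\frac{k\delta^2}{u^2}=\frac{e^{-2\rho}}{\epsilon}+\frac{k}{\epsilon\Lambda}e^{-2R}=o(e^{-2R}).
\]
Hence a $k\times k$ submatrix of $\bH$ whose $i$th row has type $i$ for all $i$ yields a batch. This condition is invariant under transposition.

Since $\Pr(|g|\le\delta)\ge\delta/3$, a standard normal vector has type $i$ with probability at least
\[
e^{-\epsilon\Lambda/2-o(\Lambda)}(\delta/3)^k\ge e^{-(1-\epsilon/2+o(1))\Lambda}.
\]
Among $e^{(1-o(1))\Lambda}$ independent vectors, all $k$ types therefore appear with probability $1-o(1)$. If $\beta=0$, fix $k$ relays, take the vectors to be the columns of the given users, and apply Lemma \ref{lem:batch}(b). If $\beta=1$, fix $k$ users, take the vectors to be the $M$ rows, and apply Lemma \ref{lem:batch}(a). As $kR=(1-\epsilon)F_0$, this proves \eqref{eq:goal}.

\emph{Case 2: $0<\beta<1$.} Here we select very strong links and accept their typical interference. Set
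\[
k=\lceil\Lambda^2\rceil,\qquad u^2=2(1-\epsilon)\Lambda,\qquad R=(1-3\epsilon)\Lambda/k .
\]
From $\lceil L/\ln^3L\rceil$ given users, form $k$ disjoint groups of equal and maximal size. Do the same with the relays. The block of $\bH$ that joins the $i$th groups has $e^{(1-o(1))\Lambda}$ entries. With probability $1-o(1)$, each of these $k$ diagonal blocks has an entry of absolute value at least $u$. Choose one such entry $(m_i,l_i)$ from each, looking only at the diagonal blocks.

The entries $h_{m_il_j}$ with $j\ne i$ lie outside the diagonal blocks. So $\sum_{j\ne i}h_{m_il_j}^2$ is $\chi^2_{k-1}$, and by Chernoff's bound all $k$ of these sums are at most $(1+\epsilon)k$ with probability $1-o(1)$. Since $1/P=o(\Lambda)$, relay $m_i$ then decodes user $l_i$ at any rate below
\[
\frac12\ln\left(1+\frac{u^2}{1/P+(1+\epsilon)k}\right)=(1+o(1))\frac{1-\epsilon}{1+\epsilon}\cdot\frac\Lambda k>R .
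\]
Lemma \ref{lem:batch}(b) gives $C^*\ge(1-3\epsilon-o(1))\Lambda$, and \eqref{eq:goal} follows.

\subsection{High Power}

Suppose now that $\gamma>0$.

\emph{Case 3: $\gamma=\infty$ or $M=1$.} Then $F\le(1+o(1))\phi$. At rate $R=(1-\epsilon)\phi$, a given user is a batch of size one with probability $1-o(1)$, because $e^{2R}/P\to0$. Lemma \ref{lem:batch}(a) gives \eqref{eq:goal}.

In the remaining case, each relay adapts its scaling $\alpha$ to the whole batch, so the users cannot be tested one at a time. We use a second-moment argument of the kind used for subgraph counts in random graphs \cite{JLR}. Write $\bh_J=(h_j)_{j\in J}$.

\begin{lemma}\label{lem:second}
Let $\bh$ be standard normal in $\R^k$, and let $G_1,\dots,G_k\subset\R^k$ satisfy $\mu_i=\Pr(\bh\in G_i)>0$. Suppose that there are $w_0,w\ge0$ such that, for all $i\in[k]$, all $J\subset[k]$ and all values of $\bh_J$,
\begin{equation}\label{eq:spread}
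\Pr(\bh\in G_i\mid\bh_J)\le\mu_i\exp\big(w_0\mathbf 1\{i\in J\}+w|J\setminus\{i\}|\big).
\end{equation}
Put $W=w_0+(k-1)w$, and let $x,y$ be positive integers with $xy\ge e^W$. Then, with probability at least $1-\exp(-4^{-k}xye^{-W}/8)$, a standard normal matrix with $ky$ rows and $kx$ columns has distinct rows $m_1,\dots,m_k$ and distinct columns $l_1,\dots,l_k$ such that
\begin{equation}\label{eq:good}
(h_{m_il_1},\dots,h_{m_il_k})\in G_i\qquad\text{for all }i\in[k].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $n_1=\min\{x,\lceil e^W\rceil\}$ and $n_2=\lceil e^W/n_1\rceil$. Then $n_2\le y$ and $e^W\le n_1n_2\le2e^W$. The matrix contains $\lfloor x/n_1\rfloor\lfloor y/n_2\rfloor\ge xye^{-W}/8$ disjoint, hence independent, submatrices with $kn_1$ columns and $kn_2$ rows. It suffices to show that each succeeds with probability at least $4^{-k}$.

Split the columns of one submatrix into $k$ groups of size $n_1$, and its rows into $k$ groups of size $n_2$. A \emph{candidate} picks $l_i$ from the $i$th column group and $m_i$ from the $i$th row group, for every $i$. Let $Z$ count the candidates that satisfy \eqref{eq:good}.

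Consider two candidates that pick the same row exactly for $i\in I$, and the same column exactly for $j\in J$. Different rows are independent. So, by \eqref{eq:spread}, both satisfy \eqref{eq:good} with probability at most
\[
\Big(\prod_{i=1}^k\mu_i^2\Big)\exp\Big(\sum_{i\in I}\big(w_0\mathbf 1\{i\in J\}+w|J\setminus\{i\}|\big)\Big).
\]
The exponent is the sum of the $I\times J$ entries of the $k\times k$ matrix with $w_0$ on the diagonal and $w$ elsewhere. All row and column sums of that matrix are $W$, so the exponent is at most $W\min\{|I|,|J|\}$. On the other hand, the fraction of ordered pairs of candidates with this $(I,J)$ is at most
\[
n_1^{-|J|}n_2^{-|I|}\le e^{-W\min\{|I|,|J|\}} .
\]
Summing over the $4^k$ pairs $(I,J)$ gives $\E[Z^2]\le4^k\E[Z]^2$. By the Cauchy--Schwarz inequality, $\Pr(Z>0)\ge4^{-k}$.
\end{IEEEproof}

\emph{Case 4: $0<\gamma<\infty$ and $M\ge2$.} Let $\xi=(\Lambda+\phi)/\rho$, which tends to $1+1/\gamma$. Set
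\[
k=\min\{K,\lceil\xi\rceil\},\qquad R=(1-\epsilon)F/k .
\]
Then $k\ge2$ is bounded, and $\rho\,\xi/\lceil\xi\rceil\le F/k\le\rho$. Also $\xi/\lceil\xi\rceil\ge\min\{\xi/2,2/3\}$, whose limit exceeds $\frac12$. So, for $\epsilon$ small in terms of $\gamma$,
\begin{equation}\label{eq:range}
\phi/2\le R\le(1-\epsilon)\rho .
\end{equation}

\emph{The sets $G_i$.} We approximate channel ratios by fractions with a prime denominator. The use of reduced fractions to control overlaps is classical \cite{DS}. Put
\[
Q=\frac{\sqrt P\,e^{-R}}4,\qquad\eta=\frac{e^{-R}}{2\sqrt k}.
\]
By \eqref{eq:range}, $Q\to\infty$ and $4Q\eta<1$. Let $\nu$ be the number of primes in $(Q,2Q]$. By Chebyshev's estimates, $\ln\nu=\phi-R+o(\Lambda)$. For each such prime $q$, define
\[
E_q=\bigcup_{b=1}^{\lfloor q/k\rfloor}\Big[\frac{b-\eta}q,\frac{b+\eta}q\Big]\subset(0,1).
\]
The length of $E_q$ lies between $\eta/k$ and $2\eta/k$. The sets $E_q$ are pairwise disjoint. Indeed, for distinct primes $q,q'$ the centres $b/q$ and $b'/q'$ are different, so their distance is at least $1/(qq')$, whereas $\eta/q+\eta/q'\le4Q\eta/(qq')<1/(qq')$. Let
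\[
G_i=\big\{\bh:\ 1\le h_i\le2,\text{ and for some prime }q\in(Q,2Q],\ h_j/h_i\in E_q\text{ for all }j\ne i\big\}.
\]

\emph{Rate and rank.} Given $\bh\in G_i$, take $a_i=q$, and for $j\ne i$ let $a_j$ be the integer nearest to $qh_j/h_i$. With $\alpha=q/h_i$,
\[
\frac{\alpha^2}P+\|\alpha\bh-\ba\|^2\le\frac{4Q^2}P+k\eta^2=\frac{e^{-2R}}2 .
\]
So $\cR(\bh,\ba)>R$. Moreover, $\sum_{j\ne i}|a_j|\le(k-1)q/k<a_i$. Under \eqref{eq:good}, the $k$ coefficient vectors thus form a strictly diagonally dominant matrix, which is nonsingular. The users $l_1,\dots,l_k$ are then a batch.

\emph{Condition \eqref{eq:spread}.} For $1\le h_i\le2$, the set $h_iE_q$ lies in $(0,2)$. Its Gaussian measure is therefore between $\eta/(20k)$ and $\eta$. Since the $E_q$ are disjoint, there is a constant $\kappa\in(0,1)$, depending only on $\gamma$, with
\[
\mu_i\ge\kappa\nu\eta^{k-1},\qquad\Pr(\bh\in G_i\mid h_i)\le\nu\eta^{k-1}\le\mu_i/\kappa .
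\]
Now let $s=|J\setminus\{i\}|\ge1$. Once $h_i$ and one other coordinate are known, at most one prime $q$ is possible. Using $s\le k-1$, we get
\[
\Pr(\bh\in G_i\mid h_i,\bh_J)\le\eta^{k-1-s}\le\frac{\mu_i}{\kappa\nu\eta^s}\le\mu_i\Big(\frac1{\kappa\eta\,\nu^{1/(k-1)}}\Big)^s .
\]
If $i\notin J$, the same bound holds after averaging over $h_i$. Thus \eqref{eq:spread} holds with
\[
w_0=\ln\frac1\kappa,\qquad w=\ln\frac1{\kappa\eta}-\frac{\ln\nu}{k-1},
\]
and $w\ge0$ because $\nu\le2Q<1/\eta$. Since $kR\le(1-\epsilon)(\Lambda+\phi)$,
\[
W=(k-1)R-(\phi-R)+o(\Lambda)=kR-\phi+o(\Lambda)\le(1-\epsilon+o(1))\Lambda .
\]

\emph{Conclusion.} Take $y=\lfloor M/k\rfloor$. Take $x=\lfloor L/(k\ln^3L)\rfloor$ if $\beta<1$, and $x=1$ if $\beta=1$. In both cases $xy=e^{(1-o(1))\Lambda}$, so Lemma \ref{lem:second} provides a batch with probability $1-o(1)$. Since $k$ is bounded and $Q\le(LM)^{\gamma+o(1)}$, exhaustive search finds it in polynomial time. Lemma \ref{lem:batch}, part (b) or (a) respectively, gives $C^*\ge(1-\epsilon-o(1))F$.

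Cases 1--4 establish \eqref{eq:goal}, and with it Theorem \ref{thm:main}. Corollary \ref{cor:fixedP} follows, because $\phi=O(1)$ and $\rho\sim\frac12\ln\ln L$ under its assumptions.\hfill$\blacksquare$

\begin{remark}[Non-trivial combinations are needed]
For $M=2$ and $P=L^4$, Theorem \ref{thm:main} gives $C^*\sim3\ln L$. Unit vectors alone give at most $(2+o(1))\ln L$. To see this, note that a slot of rank one contributes at most $\frac12\ln(1+P\max h_{ml}^2)$ to \eqref{eq:perslot}. In a slot of rank two, the relays decode distinct users that interfere with each other. By \eqref{eq:unit} and \eqref{eq:cap} with $k=2$, such a pair exists at rate $R$ with probability at most $L^2e^{-2R}$. The claim now follows from Lemma \ref{lem:avg}.
\end{remark}

\section{Conclusions}

The optimal sum-rate of scheduled CF is asymptotic to $\min\{K\rho,\Lambda+\phi\}$. At fixed power, each relay contributes $\frac12\ln\ln L$ until the total reaches $\ln L$, and further relays help only through selection. Integer combinations play two roles in our schemes. With few relays, they let a distributed rule finish in the minimum number of slots at the optimal rate. At high power, they can raise the leading constant above that of single-message decoding.

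These results concern the CF model of \cite{SCG}, with equal rates, on-off scheduling and one equation per relay in each slot. They are not statements about the Shannon capacity of the network. Within the model, we have not determined $C^*$ when the power vanishes as fast as $P=O(1/\ln(LM))$, although Theorem \ref{thm:upper} remains valid there.

\appendices

\section{Proof of Lemma \ref{lem:lattice}}\label{app:lattice}

The sum is empty for $r<1$, so let $r\ge1$. At most $2k(2t+1)^{k-1}$ integer vectors have maximum norm $t$. Hence the sum is at most $2k3^{k-1}r$. This settles any bounded range of $k$, and we may assume that $k$ exceeds a large absolute constant. We split the sum into three parts.

The vectors with $\|\ba\|=1$ contribute $2k$.

If $2\le\|\ba\|^2\le\sqrt k$, then $\sum_i|a_i|\le\sqrt k$. So $\ba$ is a sum of $\lfloor\sqrt k\rfloor$ vectors from $\{\mathbf 0,\pm\be_1,\dots,\pm\be_k\}$. Such vectors contribute at most $(2k+1)^{\sqrt k}2^{-(k-1)/2}\le1$.

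The remaining vectors lie in the shells $s<\|\ba\|\le2s$, where $s=2^jk^{1/4}<r$ and $j\ge0$. The unit cubes centred at the integer points of a shell lie in the ball of radius $2s+\sqrt k/2$. The unit ball has volume at most $(2\pi e/k)^{k/2}$. So the number of these points is at most
\[
\Big(\frac{2\pi e}k\Big)^{k/2}\Big(2s+\frac{\sqrt k}2\Big)^k\le s^k\left[\sqrt{2\pi e}\,\Big(\frac2{\sqrt k}+\frac1{2k^{1/4}}\Big)\right]^k\le s^k .
\]
Each shell thus contributes at most $s$, and all shells together at most $2r$.

The total is at most $2k+1+2r\le5kr$.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}

The rows of $\bA$ are divided into blocks of size at most $M$, one for each slot. The columns $\bc_1,\dots,\bc_L$ are i.i.d., and the blocks within a column are independent. Each block of a column equals each of the vectors $\pm\be_i$ with probability $\omega/2$, and is zero otherwise. Note that $2M\omega\le1$.

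Call a nonzero vector \emph{sparse} if it has fewer than $L/10$ nonzero entries. Let $\mathcal E_1$ be the event that $\bA\bv=\mathbf 0$ for some sparse $\bv\in\mathbb Q^L$. Let $\mathcal E_2$ be the event that some sparse $\bv\in\mathbb Q^L$ is orthogonal to $\bc_1,\dots,\bc_{L-1}$.

\emph{Sparse solutions are unlikely.} In either event, scale $\bv$ to a primitive integer vector and reduce it modulo 2. This gives a sparse solution of the same equations over $\F_2$. Fix $\bv\in\F_2^L$ of weight $s$, and put $f_s=(1+e^{-2\omega s})/2$.

In a block with $b$ rows, Fourier inversion on $\F_2^b$ shows that a sum of $s$ columns vanishes with probability
\[
2^{-b}\sum_{\chi\in\F_2^b}(1-2\omega|\chi|)^s\le2^{-b}\sum_{\chi\in\F_2^b}e^{-2\omega s|\chi|}=f_s^{\,b},
\]
where $|\chi|$ is the Hamming weight. Hence $\bA\bv=\mathbf 0$ over $\F_2$ with probability at most $f_s^L$. Similarly, if $\bv$ has $s_n$ ones in block $n$, then $\bv^T\bc_l=0$ over $\F_2$ with probability $\frac12\big(1+\prod_n(1-2\omega s_n)\big)\le f_s$. It follows that
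\[
\Pr(\mathcal E_1)+\Pr(\mathcal E_2)\le2\sum_{1\le s<L/10}\binom Lsf_s^{L-1}.
\]
For $s\le1/\omega$, convexity gives $f_s\le e^{-0.4\omega s}$, so the $s$th term is at most $(Le^{-0.3d})^s$. For $s>1/\omega$, we have $f_s\le e^{-0.56}$, while $\sum_{s<L/10}\binom Ls\le e^{0.33L}$. Thus $\Pr(\mathcal E_1)+\Pr(\mathcal E_2)=O(1/L)$.

\emph{Dense solutions are unlikely.} If $\bA$ is singular and $\mathcal E_1$ fails, then at least $L/10$ columns each lie in the span of the other columns. By symmetry and Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr(\det\bA=0)\le\Pr(\mathcal E_1)+10\Pr\big(\bc_L\in\operatorname{span}\{\bc_1,\dots,\bc_{L-1}\}\big).
\end{equation}
Condition on $\bc_1,\dots,\bc_{L-1}$, and fix a nonzero rational vector $\bv$ orthogonal to them. Outside $\mathcal E_2$, it has at least $L/10$ nonzero entries. If $\bc_L$ lies in the span, then $\bv^T\bc_L=0$.

Let $Z$ be the number of coordinates at which both $\bv$ and $\bc_L$ are nonzero. It is a sum of independent indicators, one per block, with mean at least $d/10$. By Chebyshev's inequality, $\Pr(Z<d/20)\le40/d$. Given the support of $\bc_L$, its signs are independent and uniform.

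Erd\H os's form of the Littlewood--Offord inequality \cite{Erdos} states that a sum of $z\ge1$ nonzero reals with independent uniform signs vanishes with probability at most $2^{-z}\binom z{\lfloor z/2\rfloor}\le z^{-1/2}$. So the last probability in \eqref{eq:markov} is at most
\[
\Pr(\mathcal E_2)+\frac{40}d+\sqrt{\frac{20}d}=O(d^{-1/2}),
\]
which proves the lemma.\hfill$\blacksquare$

\end{document}
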